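# A short proof of the Huang–Shen theorem on the Guillemin boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Shen proved that the Monge–Ampère equation with Guillemin boundary condition is solvable on every simple polytope. We give a short new proof that treats faces of all codimensions at once. It uses explicit barriers and classical interior estimates, and needs no blow-up argument, Liouville theorem or partial Legendre transform.

## 1. Introduction

Let $l_1,\dots,l_N$ be affine functions on $\mathbb R^n$ such that $P=\bigcap_i\{l_i>0\}$ is bounded and nonempty. We assume that $P$ is *simple*: exactly $n$ of the $l_i$ vanish at each vertex. Redundant $l_i$, positive on $\overline P$, are allowed. Put
$$u_0=\sum_i l_i\log l_i,\qquad \rho=\prod_i l_i .$$

**Theorem** (Huang–Shen [9, Theorem 1.1]). *Let $h\in C^\infty(\overline P)$ be positive. Suppose that at each vertex $\nu$, where $l_{i_1},\dots,l_{i_n}$ vanish,*
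$$h(\nu)=\det(Dl_{i_1},\dots,Dl_{i_n})^2\prod_{l_j(\nu)\neq0}l_j(\nu).\tag{1}$$
*Then there is a unique function $u$ with arbitrarily prescribed values at the vertices such that*
$$\det D^2u=\frac h\rho\ \text{ in }P,\qquad u-u_0\in C^\infty(\overline P).\tag{2}$$

### Previous results

For $n=2$, Rubin [11] proved existence and smoothness away from the vertices, and Huang [8] proved smoothness at the vertices. Bayrami, Seyyedali and Talebi [1] treated Hölder continuous $h$, also for $n=2$.

To my knowledge, [9] contains the only previous proof for $n\ge3$. It first treats the facets, using a blow-up, a partial Legendre transform and a Hölder estimate for degenerate equations. It then inducts on the codimension of a face. Each stage uses a Liouville theorem, another blow-up, and a sequence of nonlinear barriers that raises the order of vanishing one factor at a time.

### What is new

The contribution of this paper is the proof. Let $U$ be an approximate solution with the correct boundary values, let $I=u-U$, and let $d=\min_i l_i$. There are four steps.

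1. Two global barriers give $-Cd\le I\le0$. This traps sections of $u$ between explicit ellipsoids, so $D^2u$ is comparable to $D^2u_0$ (§§3–4).
2. The barrier $(l_il_j)^{1/2+\varepsilon}$, applied to a linear equation, replaces the Liouville theorem. After this one gain, $\rho^\kappa$ is a barrier for every $\kappa\in(0,1)$, at all faces simultaneously (§5).
3. The same barrier controls all derivatives of $I$ along the vector fields $x_a\partial_a$ (§5).
4. Treating those derivatives as known, $I/(x_1\cdots x_n)$ solves a linear elliptic equation with smooth coefficients on an open subset of $\mathbb R^{4n}$. Interior regularity finishes the proof (§6).

Several ideas are borrowed. The reduction to a Dirichlet problem and the use of powers of $\rho$ as barriers come from [11, 9]. The substitution $x_a=|z_a|^2/4$ is applied in [9] to derivatives of the solution. Sections are used to bound the Hessian near facets in [9] and on polygons in [1]. Differentiating along affine vector fields is familiar from [4]. Proving tangential ("conormal") regularity first is standard for degenerate operators; see [10].

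### Classical results used

**(A) Alexandrov solutions** ([6, Chapter 1], [7]). Consider convex functions on a bounded convex domain, continuous up to the boundary.

- If $\det D^2\phi\ge\det D^2\phi'$ as measures and $\phi\le\phi'$ on the boundary, then $\phi\le\phi'$.
- Monge–Ampère measures converge weakly under locally uniform convergence.
- The Dirichlet problem is solvable for any finite measure and any boundary data with a continuous convex extension.
- Suppose $\det D^2\phi=k$ with $k$ continuous, and a $C^2$ function touches $\phi$ from above at an interior point. Then its Hessian there is nonnegative, with determinant at least $k$.

**(B) Interior estimates** (Pogorelov, Caffarelli; see [3], [5, Chapters 3–4]). Let $S$ be a convex domain with $\{|\xi|<c\}\subset S\subset\{|\xi|<C\}$. Let $\phi$ be an Alexandrov solution of $\det D^2\phi=k$ with $\phi|_{\partial S}=0$, where $k\in C^\infty(\overline S)$ and $k\ge c$. Then $\phi\in C^\infty(S)$, and $|D^m\phi(0)|$ is bounded in terms of $n,m,c,C$ and $\|k\|_{C^{m+2}}$.

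**(C) Localization** ([2]). Suppose the Monge–Ampère measure of a convex function has a positive continuous density. Then its contact set with a supporting affine function either is a single point or has no extreme point inside the domain.

**(D) Linear theory.** We use the maximum principle, interior Schauder estimates, and interior $L^p$ regularity [12, Chapter XI]. The last says: if $L$ is a second order elliptic operator with smooth coefficients, $1<p<\infty$, and a distribution $\phi$ satisfies $L\phi\in W^{s,p}_{\rm loc}$, then $\phi\in W^{s+2,p}_{\rm loc}$.

### Notation

Put
$$g=D^2u_0=\sum_i\frac{Dl_i\otimes Dl_i}{l_i},\qquad \theta_i=\frac{Dl_i}{l_i}.$$
We regard $g$ as a metric on $P$. Then
$$g\ge c\,\mathrm{Id},\qquad |\theta_i|_g\le l_i^{-1/2},\qquad d^N\le\rho\le Cd .$$
A *collar* is a set $\{x\in P:\rho(x)<\delta\}$ with $\delta>0$ small. The symbol $\asymp$ means comparability up to constants, for functions or quadratic forms. For a symmetric matrix $A$ we write $A:D^2\phi=\sum A^{ab}\phi_{ab}$ and $A(\theta,\theta')=\theta^TA\theta'$.

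## 2. The boundary values

**Vertex charts.** Given a vertex, relabel so that $l_1,\dots,l_n$ vanish there, and use $x_a=l_a$ $(a\le n)$ as coordinates on
$$\Omega=\{x\in\overline P:\ l_j(x)>0\text{ for all }j>n\}.$$
This set is convex and relatively open in $[0,\infty)^n$. The vertex charts cover $\overline P$, because every face contains a vertex. In a chart, put
$$\Pi=x_1\cdots x_n,\qquad M[\phi]=(\sqrt{x_ax_b}\,\phi_{ab}),\qquad B[\phi]=(x_a\phi_{ab}).$$
These two matrices have the same principal minors, and their determinant is $\Pi\det D_x^2\phi$.

If $\phi-u_0\in C^\infty(\overline P)$, then $\phi=\sum_a x_a\log x_a+V$ with $V\in C^\infty(\Omega)$, and
$$M[\phi]=\mathrm{Id}+(\sqrt{x_ax_b}\,V_{ab}),\qquad B[\phi]=\mathrm{Id}+(x_aV_{ab}).\tag{3}$$
Thus $M[\phi]$ is continuous and $B[\phi]$ is smooth on $\Omega$. At the vertex $M[\phi]=\mathrm{Id}$. On a facet $Q=\{x_a=0\}$ we have the block form
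$$M[\phi]=1\oplus M[\phi|_Q].\tag{4}$$

Since $M[u_0]\ge\mathrm{Id}$, the function $h_0=\rho\det D^2u_0$ is smooth and positive on $\overline P$. Its value at a vertex is the right side of (1). With $f=h/h_0$, the problem therefore takes the affine invariant form
$$\det D^2u=f\det D^2u_0,\qquad u-u_0\in C^\infty(\overline P),\tag{5}$$
where $f$ is smooth, positive, and equal to $1$ at the vertices. In a chart the equation reads $\det M[u]=f\det M[u_0]$.

Any solution of (5) has two properties.

- The matrix $M[u]$ is positive definite on $\Omega$, since it is nonsingular on this connected set and equals $\mathrm{Id}$ at the vertex. In particular $u$ is convex.
- By (4), $u$ restricts to a solution of (5) on each facet. A facet is again a simple polytope, defined by those $l_i$ that do not vanish identically on it.

**Induction on the dimension.** For $n=1$, (5) says $(u-u_0)''=(f-1)u_0''$. The right side is smooth on the closed interval, so the theorem holds. From now on let $n\ge2$, and assume the theorem in lower dimensions.

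Two solutions with the same vertex values agree on every facet, and hence everywhere by comparison. This proves uniqueness.

For existence, solve (5) on each facet with the given vertex values. By uniqueness, these solutions agree where two facets meet. Subtracting $u_0$ gives a function $v$ on $\partial P$ that is smooth on each closed facet.

This function has an extension $F\in C^\infty(\overline P)$. Near a point where exactly $x_1,\dots,x_m$ vanish, take
$$\sum_{\emptyset\ne J\subset\{1,\dots,m\}}(-1)^{|J|+1}v(x^J),$$
where $x^J$ is $x$ with the coordinates indexed by $J$ set to zero. Then patch with a partition of unity. Put
$$U=u_0+F,\qquad H=D^2U.$$

**Lemma 1.** *For any such extension $F$, we have $M[U]>0$ on $\Omega\cap\partial P$ in every chart. On some collar,*
$$H\asymp g,\qquad H^{-1}(\theta_i,\theta_j)=\frac{\delta_{ij}}{l_i}+O(1),\qquad \frac h\rho=e^{\rho\omega}\det H,\tag{6}$$
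*where $\omega$ is smooth up to $\partial P$.*

*Proof.* By compactness it suffices to work near one boundary point, in a chart. There $M[U]>0$, by (4) and the first property above applied on a facet. Since $M[u_0]$ is also continuous and positive definite, $H\asymp g$.

Let $X=\operatorname{diag}(x_a)$ and $B=B[U]=\mathrm{Id}+XD^2V$. Then
$$H^{-1}=B^{-1}X=X-X(D^2V\,B^{-1})X.$$
All the vectors $X\theta_i$ are bounded, $\theta_j$ is bounded for $j>n$, and $\theta_a^TX\theta_b=\delta_{ab}/x_a$ for $a,b\le n$. This gives the second assertion of (6).

Finally, $\log(f\det M[u_0]/\det M[U])$ is smooth near the point. It vanishes on each facet by (4), so it is $\rho$ times a smooth function. ∎

## 3. Two barriers

Since $D\theta_i=-\theta_i\otimes\theta_i$, every symmetric $A$ satisfies
$$A:D^2\rho^\kappa=\kappa\rho^\kappa\Big[(\kappa-1)\sum_iA(\theta_i,\theta_i)+\kappa\sum_{i\ne j}A(\theta_i,\theta_j)\Big].\tag{7}$$

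**Proposition 2.** *There are an Alexandrov solution $u\in C(\overline P)$ of $\det D^2u=h/\rho$ and a choice of the extension $F$ such that*
$$U-Cd\le u\le U\quad\text{in }\overline P.\tag{8}$$

*Proof.* Start with any extension $F$.

*Lower barrier.* Let $\psi=(1+\sum_i 1/l_i)^{-1}$, so that $\psi\asymp d$. For a vector $\xi$ write $\xi_i=Dl_i\cdot\xi$. By Cauchy–Schwarz,
$$\Big(\sum_i\frac{\xi_i}{l_i^2}\Big)^2\le\Big(\frac1\psi-1\Big)\sum_i\frac{\xi_i^2}{l_i^3}.$$
Hence
$$-D^2\psi(\xi,\xi)=2\psi^2\sum_i\frac{\xi_i^2}{l_i^3}-2\psi^3\Big(\sum_i\frac{\xi_i}{l_i^2}\Big)^2\ge2\psi^3\sum_i\frac{\xi_i^2}{l_i^3}.\tag{9}$$

Put $\underline u=U-K\psi$. At a point of a small fixed collar, choose $i$ with $l_i=d$. Then $D^2\underline u\ge H+cK\,Dl_i\otimes Dl_i$ by (9). For large $K$, (6) gives
$$\det D^2\underline u\ge\big(1+cKl_i^2H^{-1}(\theta_i,\theta_i)\big)\det H\ge(1+c'Kd)\det H\ge\frac h\rho .$$
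Outside the collar, $-D^2\psi$ is uniformly positive definite by (9). So for large $K$, the function $\underline u$ is a convex subsolution in all of $P$.

*Existence.* By (A), there are solutions $u_j$, $j\ge1$, with measures $(h/\rho)\mathbf 1_{\{\rho>1/j\}}dx$ and the boundary values of $\underline u$. By comparison, $\underline u\le u_{j+1}\le u_j$. These convex functions converge locally uniformly to an Alexandrov solution $u$. Since $\underline u\le u\le u_1$, it is continuous on $\overline P$ and equals $U$ on $\partial P$.

*Upper barrier.* Let $\Psi=\rho-\rho^{1+1/(2N)}$. By (6), (7) and $\rho^{1/(2N)}\ge\sqrt d$,
$$H^{-1}:D^2\Psi\le\rho\,(C-cd^{-1/2})\le-\rho$$
on a collar $\{\rho<\delta\}$ with $\delta<1$. Choose $K>\sup|\omega|$ so large that $u\le U+K\Psi$ on $\{\rho=\delta\}$.

Suppose $u-U-K\Psi$ had a positive maximum in the collar. At that point, (A) and the concavity of $\log\det$ would give
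$$\rho\omega\le\log\det(H+KD^2\Psi)-\log\det H\le K\,H^{-1}:D^2\Psi\le-K\rho,$$
a contradiction. Hence $u\le U+K\rho$ in the collar, and in all of $P$ after enlarging $K$.

Now replace $F$ by $F+K\rho$, which is another smooth extension of $v$. Since $\psi+\rho\le Cd$, we obtain (8). ∎

Fix this $F$ and put $I=u-U$. **It remains to prove that $I\in C^\infty(\overline P)$.**

## 4. Uniform ellipticity

Around a point $y\in P$ we use the rescaled variable $\xi$ and the ratios $t_i$ defined by
$$x=y+\sqrt{d(y)}\;g(y)^{-1/2}\xi,\qquad t_i=\frac{l_i(x)}{l_i(y)}.$$
The $t_i$ are affine in $\xi$, and
$$d(y)|\xi|^2=\sum_il_i(y)(t_i-1)^2,\qquad |t_i-1|\le|\xi|,\qquad |x-y|\le C\sqrt{d(y)}\,|\xi|.\tag{10}$$

Let $W$ be a product of real powers of $d$ and the $l_i$. For a function or tensor field $T$ on a collar, write
$$T=\mathcal O(W)\quad\text{if}\quad |D^mT|_g\le C_m\,W d^{-m/2}\ \text{ for all }m\ge0.$$
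Here $D$ is the ordinary derivative. By (10), $g$, $d$ and $W$ change by bounded factors on $\{|\xi|\le\frac12\}$. So the definition says that the components of $T$ in a $g(y)$-orthonormal basis, as functions of $\xi$ on this ball, have $C^m$ norm at most $C_mW(y)$.

The following rules are immediate.

- Weights multiply under products and contractions.
- If $T=\mathcal O(W)$, then $DT=\mathcal O(Wd^{-1/2})$.
- If $T=\mathcal O(1)$ and $T\asymp g$, then $T^{-1}=\mathcal O(1)$.
- We have $l_i^\kappa=\mathcal O(l_i^\kappa)$ for real $\kappa$, and $Dl_i=\mathcal O(l_i^{1/2})$.
- If $\phi$ is smooth up to the boundary, then $\phi$, $D\phi$ and $D^2\phi$ are $\mathcal O(1)$.

In particular $H=\mathcal O(1)$. Interior Schauder estimates in the variable $\xi$ give one more rule. If $A=\mathcal O(1)$, $A\asymp g^{-1}$ and $\phi\in C^\infty(P)$, then
$$|\phi|\le CW\quad\text{and}\quad A:D^2\phi=\mathcal O(W/d)\qquad\Longrightarrow\qquad\phi=\mathcal O(W).\tag{11}$$

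**Proposition 3.** *We have $u\in C^\infty(P)$. On a collar, $D^2u\asymp g$ and $D^2u=\mathcal O(1)$.*

*Proof.* Fix $r,\lambda>0$ such that $\lambda g\le H\le\lambda^{-1}g$ within distance $2r$ of $\partial P$. Let $y$ be close to $\partial P$, and let $\ell$ be the affine function tangent to $U$ at $y$. The difference between $u_0$ and its own tangent function at $y$ is
$$G(x)=\sum_il_i(y)\,\Phi(t_i),\qquad\Phi(t)=t\log t-t+1\ge0.$$
By Taylor's formula, $\lambda G\le U-\ell\le\lambda^{-1}G$ for $x\in P$ with $|x-y|<r$.

Consider the convex set
$$S=\{x\in P:\ u(x)<\ell(x)+\tfrac\lambda2d(y)\}.$$
It contains $y$, since $u\le U$. If $x\in S$ and $|x-y|<r$, the lower bound in (8) gives
$$G(x)<\tfrac12d(y)+Cd(x).\tag{12}$$
Since $d\le l_i$, it follows that $\Phi(t_i)<\frac12+Ct_i$ for every $i$. But $\Phi(0)=1$ and $\Phi$ is superlinear, so
$$C^{-1}\le t_i\le C\quad\text{for every }i.\tag{13}$$

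In this range $\Phi(t)\asymp(t-1)^2$, so $G\asymp d(y)|\xi|^2$ by (10). Also $d(x)\le Cd(y)$. Thus (12) gives $|\xi|\le C$, and hence $|x-y|<r/2$ when $d(y)$ is small. By convexity all of $S$ lies within distance $r/2$ of $y$, and $S\Subset P$ by (13).

Conversely, if $|\xi|\le\frac12$ then $u-\ell\le U-\ell\le Cd(y)|\xi|^2$. Therefore
$$\{|\xi|<c\}\subset S\subset\{|\xi|<C\},$$
with constants independent of $y$.

The function $\tilde u(\xi)=(u-\ell)(x)/d(y)-\lambda/2$ vanishes on $\partial S$ and solves
$$\det D_\xi^2\tilde u=\frac{h(x)}{h_0(y)\prod_it_i}.$$
By (10) and (13), the right side is bounded below on $S$ and bounded in every $C^m$ norm, uniformly in $y$. So (B) shows that $\tilde u$ is smooth, with $|D^m\tilde u(0)|\le C_m$. The equation then gives $D^2\tilde u(0)\asymp\mathrm{Id}$. These are the claimed estimates at $y$.

Finally, suppose some contact set of $u$ were not a single point. By (C), it would contain a segment reaching $\partial P$, which is impossible because $D^2u>0$ in a collar. So $u$ is strictly convex. Applying (B) to small sections gives $u\in C^\infty(P)$. ∎

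## 5. Decay of $I$ and its tangential derivatives

On a collar, put
$$A_t=(H+tD^2I)^{-1}\quad(0\le t\le1),\qquad\bar A=\int_0^1A_t\,dt.$$
By Proposition 3, these tensors are $\mathcal O(1)$ and comparable to $g^{-1}$ and $H^{-1}$, uniformly in $t$. By (6),
$$\bar A:D^2I=\log\det D^2u-\log\det H=\rho\omega=\mathcal O(\rho).\tag{14}$$

The bound (8) gives $|I|\le C(l_il_j)^{1/2}$. The key step is a small improvement of this exponent.

**Lemma 4.** *There is $\varepsilon\in(0,\frac12)$ such that $I=\mathcal O\big((l_il_j)^{1/2+\varepsilon}\big)$ for all $i\ne j$.*

*Proof.* For small $\delta$, the region $\{x\in P:l_il_j<\delta\}$ lies in the collar, and $1/l_i+1/l_j$ is large there. So (6) and $\bar A\asymp H^{-1}$ give, for both signs,
$$\bar A(\theta_i\pm\theta_j,\theta_i\pm\theta_j)\asymp\frac1{l_i}+\frac1{l_j}.$$
The function $\Psi=(l_il_j)^{1/2+\varepsilon}$ has Hessian
$$D^2\Psi=(\tfrac12+\varepsilon)\,\Psi\,\big[\varepsilon(\theta_i+\theta_j)^{\otimes2}-\tfrac12(\theta_i-\theta_j)^{\otimes2}\big].$$
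For small $\varepsilon$ we therefore have $\bar A:D^2\Psi\le-c\Psi\le-c'\rho$ in this region.

Now $I=0$ on $\partial P$, and $\Psi$ is a positive constant on $\{l_il_j=\delta\}$. So (14) and the maximum principle give $|I|\le C\Psi$ in the region. The same bound is trivial outside it. Apply (11). ∎

**Lemma 5.** *Let $A$ be $\bar A$ or $A_1$, and let $0<\kappa<1$. Suppose $\phi\in C^\infty(P)$ tends to $0$ at $\partial P$ and $A:D^2\phi=\mathcal O(\rho^\kappa/d)$. Then $\phi=\mathcal O(\rho^\kappa)$.*

*Proof.* Let $\sigma=\min_{i\ne j}l_il_j$, so that $\sigma\le Cd$. Since $A_t-H^{-1}=-tA_t(D^2I)H^{-1}$, Lemma 4 gives
$$|A-H^{-1}|_g\le C|D^2I|_g\le C\sigma^{1/2+\varepsilon}/d.$$
For $i\neq j$ we have $|\theta_i|_g|\theta_j|_g\le\sigma^{-1/2}$. Together with (6) and $A\asymp H^{-1}$, this gives
$$|A(\theta_i,\theta_j)|\le C+Cd^{\varepsilon-1}\quad(i\ne j),\qquad\sum_iA(\theta_i,\theta_i)\ge\frac cd .$$
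By (7), $A:D^2\rho^\kappa\le-c\rho^\kappa/d$ on a collar depending on $\kappa$. The maximum principle gives $|\phi|\le C\rho^\kappa$, and (11) applies. ∎

Fix a vertex chart $\Omega$. Let $E_a=x_a\partial_a$ and $E^\beta=E_1^{\beta_1}\cdots E_n^{\beta_n}$.

**Proposition 6.** *For every multi-index $\beta$ and every $\kappa\in(0,1)$, we have $E^\beta I=\mathcal O(\rho^\kappa)$ on compact subsets of $\Omega$.*

*Proof.* For $\beta=0$, apply Lemma 5 to (14). Now let $|\beta|\ge1$, and assume the claim for all lower orders and all $\kappa$.

We work on compact subsets of $\Omega$. There $g\asymp\operatorname{diag}(1/x_a)$, so the vector fields $\sqrt{x_a}\,\partial_a$ and $E_a$ are $\mathcal O(1)$. The induction hypothesis therefore gives, for all $\kappa<1$,
$$E^\beta I=\mathcal O(\rho^\kappa d^{-1/2}),\qquad M_{ab}[E^\gamma I]=\mathcal O(\rho^\kappa/d)\quad(|\gamma|<|\beta|).\tag{15}$$
Taking $\kappa>\frac12$ shows that $E^\beta I$ tends to $0$ at $\Omega\cap\partial P$.

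The function $\det M[u]=f\det M[u_0]$ is smooth and positive on $\Omega$, and equals $\det M[U]$ on $\Omega\cap\partial P$. Hence
$$\det(M[U]+M[I])-\det M[U]=\Pi k,\qquad k\in C^\infty(\Omega).\tag{16}$$
The left side is a polynomial without constant term in the entries of $M[I]$. Its coefficients lie in the ring $\mathcal R$ generated by $C^\infty(\Omega)$ and the $\sqrt{x_a}$. Elements of $\mathcal R$ are $\mathcal O(1)$, and each $E_c$ preserves $\mathcal R$. Moreover,
$$E_cM_{ab}[\phi]=M_{ab}[E_c\phi]-\tfrac12(\delta_{ac}+\delta_{bc})M_{ab}[\phi].$$
Applying $E^\beta$ to (16) therefore gives
$$\det M[u]\;\big(A_1:D^2E^\beta I\big)=E^\beta(\Pi k)+Q_\beta .$$
Here $Q_\beta$ is a polynomial over $\mathcal R$, without constant term, in the $M_{ab}[E^\gamma I]$ with $|\gamma|<|\beta|$.

By (15) and $\rho\le Cd$, a product of $m\ge1$ such entries is $\mathcal O(\rho^{1-m(1-\kappa)}/d)$. Also $E^\beta(\Pi k)=\mathcal O(\rho)$. Since $\kappa<1$ was arbitrary,
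$$A_1:D^2E^\beta I=\mathcal O(\rho^\kappa/d)\quad\text{for all }\kappa<1.$$

Let $\chi\in C^\infty(\overline P)$ have compact support in $\Omega$. Then
$$A_1:D^2(\chi E^\beta I)=\chi\,A_1:D^2E^\beta I+2A_1(D\chi,DE^\beta I)+(E^\beta I)\,A_1:D^2\chi .$$
By (15), the last two terms are also $\mathcal O(\rho^\kappa/d)$. Lemma 5, applied to $\chi E^\beta I$, completes the induction. ∎

## 6. Smoothness

We stay in the chart and put $w=I/\Pi$ and $w_\beta=E^\beta w$. Since $w_\beta=\Pi^{-1}\prod_a(E_a-1)^{\beta_a}I$, Proposition 6 gives, locally in $\Omega$,
$$|w_\beta|\le C_{\beta,\varepsilon}\,\Pi^{-\varepsilon}\quad\text{for all }\beta\text{ and all }\varepsilon>0.\tag{17}$$

### The equation for $w$

Define
$$q_{ab}=(E_a+1)(E_b+1-\delta_{ab})w,\qquad\Delta_a=x_a\partial_a^2+2\partial_a.$$
Direct differentiation gives
$$B[I]_{ab}=\frac{\Pi}{x_b}\,q_{ab},\qquad B[I]_{aa}=\Pi\,\Delta_aw.$$
With $B=B[U]$, equation (16) reads $\det(B+B[I])-\det B=\Pi k$. Expand the left side in the entries of $B[I]$. There are three kinds of terms.

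- *Linear in a diagonal entry.* These sum to $\Pi\sum_ac_a\Delta_aw$, where $c_a$ is the $(a,a)$ cofactor of $B$.
- *Linear in an entry $(a,b)$ with $a\ne b$.* The corresponding minor of $B$ contains row $b$ without its diagonal entry, so it is divisible by $x_b$, by (3). The term is thus $\Pi q_{ab}$ times a smooth function.
- *Of degree at least two.* Such a term contains entries of $B[I]$ from two different columns $b,b'$. The factor $(\Pi/x_b)(\Pi/x_{b'})$ is divisible by $\Pi$.

Dividing by $\Pi$, we obtain
$$Lw:=\sum_ac_a(x)\,\Delta_aw=R(x,q),\tag{18}$$
where $R$ is a polynomial in the $q_{ab}$ with coefficients in $C^\infty(\Omega)$.

The $c_a$ are smooth and equal principal minors of $M[U]$. By Lemma 1, they are positive on a relatively open set $\Omega'\subset\Omega$ containing $\Omega\cap\partial P$.

Now apply $E^\beta$ to (18) and use $E_b\Delta_a=\Delta_a(E_b-\delta_{ab})$. This gives
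$$Lw_\beta=R_\beta+\sum_{|\gamma|<|\beta|}\sum_ac_{a\beta\gamma}\,\Delta_aw_\gamma .\tag{19}$$
The $c_{a\beta\gamma}$ are smooth, and $R_\beta$ is a polynomial with smooth coefficients in finitely many of the functions $w_\gamma$.

### Lifting to $\mathbb R^{4n}$

Substitute $x_a=|z_a|^2/4$ with $z_a\in\mathbb R^4$. The preimage $\widetilde\Omega$ of $\Omega'$ is open in $\mathbb R^{4n}$, and $\partial P$ corresponds to $Z=\bigcup_a\{z_a=0\}$. The operator $\Delta_a$ becomes the Euclidean Laplacian in $z_a$. So $L$ is elliptic with smooth coefficients on all of $\widetilde\Omega$. By (17), every $w_\beta$ and $R_\beta$ lies in $L^p_{\rm loc}(\widetilde\Omega)$ for all $p<\infty$.

Equation (19) holds classically off $Z$. We check that it holds in distributions on $\widetilde\Omega$. Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\tau=\prod_a\eta(|z_a|/\tau)$. The function $1-\eta_\tau$ and its derivatives up to order two are $O(\tau^{-2})$. Locally they are supported in a set of measure $O(\tau^4)$. Hence $\eta_\tau\zeta\to\zeta$ in $W^{2,3/2}$ as $\tau\to0$, for every $\zeta\in C_c^\infty(\widetilde\Omega)$. Test (19) against $\eta_\tau\zeta$ and move all derivatives onto the test function. Since the $w_\gamma$ and $R_\beta$ lie in $L^3_{\rm loc}$, we can pass to the limit.

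We now prove, for $s=0,2,4,\dots$, that
$$w_\beta\in W^{s,p}_{\rm loc}(\widetilde\Omega)\quad\text{for all }\beta\text{ and all }1<p<\infty.$$
The case $s=0$ is known. Assume the statement for $s$. By the Leibniz rule and Hölder's inequality, every $R_\beta$ lies in $W^{s,p}_{\rm loc}$ for all $p<\infty$. Then (19) and (D) give $w_\beta\in W^{s+2,p}_{\rm loc}$, by induction on $|\beta|$. This is the statement for $s+2$. By Sobolev embedding, $w$ extends smoothly to $\widetilde\Omega$.

### Conclusion

Restrict $w$ to $z_a=(r_a,0,0,0)$. The result is smooth and even in each $r_a$. The operator $\partial_{x_a}=2r_a^{-1}\partial_{r_a}$ preserves this class of functions. So all $x$-derivatives of $w$ extend continuously to $\Omega'$.

Thus $I=\Pi w$ is smooth up to $\Omega\cap\partial P$. It is smooth in $P$ by Proposition 3, and the vertex charts cover $\overline P$. Therefore
$$u-u_0=F+I\in C^\infty(\overline P).$$
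Since $u=U$ on $\partial P$, the function $u$ takes the prescribed values at the vertices. This completes the induction on $n$ and proves the theorem. ∎
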